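# Crossing Ratios Without Simplicity: From Linear to Exponential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The crossing ratio of a beyond planarity concept measures how many more crossings its drawings may need than unrestricted ones. For sparse graphs and simple drawings, it is at most quadratic in the number $n$ of vertices. We study the ratio when two edges may cross repeatedly, and prove two contrasting results.

First, every drawing with $m$ edges and a $d$-degenerate crossing graph can be redrawn with $2^{O(d)}m$ crossings, without creating a new crossing pair. This replaces the degrees in the Schaefer–Štefankovič bound by the degeneracy, and it is optimal up to the constant in the exponent. It gives a crossing ratio of $\Theta(n)$ for $(k,l)$-grid-free drawings and a large family of other concepts.

Second, for every fixed $k\ge2$, the $k$-fan-crossing-free crossing ratio is $2^{\Theta(n)}$, although it is $\Theta(n^2)$ for simple drawings.

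## 1 Introduction

Our graphs have no loops or parallel edges. A *drawing* represents vertices by distinct points and edges by Jordan arcs that avoid all other vertices. Two edges have finitely many common interior points, and each such point is a proper *crossing* of exactly two edges. A drawing is *simple* if any two edges share at most one point, including endpoints. **We do not assume simplicity.**

The *crossing graph* $X(\mathcal D)$ of a drawing $\mathcal D$ of $G$ has vertex set $E(G)$, and two edges are adjacent in it if they cross. The crossing number $\mathrm{cr}(G)$ is the least number of crossings in a drawing of $G$.

A *beyond planarity concept* $\mathfrak B$ specifies which drawings are admissible. Let $\mathrm{cr}_{\mathfrak B}(G)$ be the least number of crossings in a $\mathfrak B$-drawing of $G$. The *crossing ratio* is
$$\varrho_{\mathfrak B}(n)=\max_G \frac{\mathrm{cr}_{\mathfrak B}(G)}{\mathrm{cr}(G)},$$
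where $G$ ranges over the non-planar $n$-vertex graphs that have a $\mathfrak B$-drawing.

Chimani, Kindermann, Montecchiani, and Valtr [4] introduced these ratios, and van Beusekom, Parada, and Speckmann [1] bounded them for further concepts. Their upper bounds assume simple drawings. Chimani, Donzelmann, Kloster, Koch, Völlering, and Wagner [3] then obtained tight bounds for most of the usual concepts from one lower bound framework. They left grid-free and quasi-planar drawings open, and they pointed out that simple and non-simple ratios may differ. Every ratio determined in these papers is at most quadratic.

The difficulty with non-simple drawings is that a concept may restrict only *which* pairs of edges cross. Removing a double crossing can then create a forbidden pattern. Kratochvíl and Matoušek [8] showed that a prescribed list of permitted pairs can force exponentially many crossings. Schaefer and Štefankovič [14] showed that an edge crossed by $\delta$ other edges needs fewer than $2^\delta$ crossings; see also [7]. This gives a linear total if the crossing graph has bounded degree. In a grid-free drawing, however, an edge may cross linearly many others.

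**Our contribution.** We prove that the Schaefer–Štefankovič bound can be made to depend on the degeneracy of the crossing graph alone (Theorem 3). This gives a general framework for linear upper bounds on crossing ratios. In particular, it settles the grid-free case for all fixed parameters.

We then show that an exponential number of crossings can be forced without any list of permitted pairs. It suffices to forbid one pattern on three edges: an edge crossing two adjacent edges. To our knowledge, this is the first superpolynomial crossing ratio. Table 1 lists the results. We do not determine the quasi-planar ratio.

**Table 1.** Crossing ratios for fixed parameters.

| concept | previous best (simple drawings) | our result (all drawings) | Section |
|---|---|---|---|
| $(k,l)$-grid-free | $\Omega(n)$ [1], $O(n^{2-1/l})$ [3] | $\Theta(n)$ | 4.1 |
| $d$-degenerate crossing graph | — | $\Theta(n)$ | 4.1 |
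| $k$-fan-crossing-free | $\Theta(n^2)$ [1, 3] | $2^{\Theta(n)}$ | 4.2 |

## 2 Preliminaries

We regard drawings as lying on the sphere. A graph is *$d$-degenerate* if each nonempty subgraph has a vertex of degree at most $d$. Such a graph is $(d+1)$-colorable and has at most $d$ times as many edges as vertices. Following [3], a *$(w,2)$-bundle* consists of $w$ internally disjoint paths of length two between two *poles*.

**Known results.** We use the following three theorems.

* **(K1)** There is a constant $c$ such that, for every $r\ge1$, every planar graph with $N$ vertices has a set of at most $cN/\sqrt r$ vertices whose removal leaves components with at most $r$ vertices each [10].
* **(K2)** For $t\ge2$, an intersection graph of plane curves with no $K_{t,t}$ subgraph is $O(t\log t)$-degenerate [9]. A bound depending only on $t$ is due to Fox and Pach [6]. This applies to crossing graphs, since we may shorten the edges at their ends.
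* **(K3)** For fixed $k$, an $n$-vertex drawing in which no edge crosses $k$ edges with a common endpoint has $O(n)$ edges. The drawing need not be simple [11].

**Reduced drawings.** A *refinement* of $\mathcal D$ is a drawing $\mathcal D'$ of the same graph with $X(\mathcal D')\subseteq X(\mathcal D)$. A concept $\mathfrak B$ is *pair-closed* if all refinements of $\mathfrak B$-drawings are $\mathfrak B$-drawings. A drawing is *reduced* if no refinement has fewer crossings. Every drawing has a reduced refinement.

The next lemma and its proof are due to Schaefer and Štefankovič [14]. We include the proof because we need the statement for parts of an edge.

**Lemma 1.** *In a reduced drawing, if $q$ consecutive crossings on an edge $g$ involve at most $s$ other edges, then $q<2^s$.*

*Proof.* Suppose $q\ge2^s$. For each of the $q+1$ prefixes of the sequence of crossings, record the parity with which each edge occurs. Two prefixes give the same record. Hence there is a run of $p\ge1$ consecutive crossings in which every edge other than $g$ occurs an even number of times.

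Take a thin disk around this part of $g$. After a homeomorphism, it is the unit disk, $g$ meets it in the horizontal diameter, and the other edges meet it in $p$ vertical chords. The map $\varphi(z)=1/z$ exchanges the inside and outside of the disk. It also exchanges the two ends of every vertical chord.

Let an edge $f$ traverse the chords $c_1,\dots,c_{2r}$ in this order. Let $\alpha_j$ be its arc between $c_{2j-1}$ and $c_{2j}$. Replace $c_{2j-1}\alpha_jc_{2j}$ by $\varphi(\alpha_j)$, which has the same ends, and do this for all $f$ and $j$. Among the edges other than $g$, each new crossing is the image of a removed crossing between the same two edges. No edge meets itself.

These edges now cross the unit circle $p$ times in total, and each edge that does so crossed $g$ before. Reroute $g$ along a half-circle containing at most $p/2$ of these points. This gives a refinement with fewer crossings, a contradiction. ∎

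In particular, a reduced drawing with $m$ edges has at most $m2^m$ crossings.

A *lens* is a closed disk bounded by two arcs that lie in the interiors of two distinct edges. The following fact is standard.

**Lemma 2.** *In a reduced drawing, every lens contains a vertex.*

*Proof.* Otherwise, take an inclusion-minimal lens without a vertex, with sides $\alpha\subset e$ and $\beta\subset f$. Consider an arc of an edge that runs through its interior. If both ends lay on the same side, we would obtain a smaller lens or a closed curve inside one edge. Thus the arc joins the interior of $\alpha$ to the interior of $\beta$, and it belongs to neither $e$ nor $f$.

The two sides are therefore crossed by the same edges. Exchange $\alpha$ and $\beta$ between $e$ and $f$, and pull the two edges apart at the corners. This is a refinement with two fewer crossings. ∎

## 3 Framework for Proving Upper Bounds on Crossing Ratios

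**Theorem 3.** *Let $d\ge1$. Every drawing with $m$ edges and a $d$-degenerate crossing graph has a refinement with $O(16^d d^4\,m)$ crossings.*

We show that every reduced refinement satisfies this bound. Each connected component of a reduced drawing, viewed as a point set, is itself reduced: an improved component could be placed apart from the rest. We may therefore fix a connected reduced drawing $\mathcal D$ whose crossing graph is $d$-degenerate.

The proof cuts $\mathcal D$ into small parts. Degeneracy forces every crossing to be close to a cut or to the end of an edge, and this allows us to charge the crossings to those points.

**Strands and clusters.** A *segment* is a part of an edge between two consecutive crossings. Choose a set of segments, and *cut* each of them by removing a short open piece. Also remove small neighborhoods of all vertices and discard the uncrossed edges. The remaining closed arcs are the *strands*. Their number is at most $m$ plus the number of cuts.

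A *cluster* $\Gamma$ is a connected component of the union of the strands. We view it as a plane multigraph whose nodes are the crossings, of degree four, and the strand ends, of degree one. It has the following property.

> $(*)$ Every lens bounded by arcs of two strands of $\Gamma$ contains a strand end of $\Gamma$.

Indeed, the lens contains a vertex by Lemma 2. As $\mathcal D$ is connected, a curve in $\mathcal D$ leads from this vertex to the boundary of the lens. Its first point on $\Gamma$ is a strand end, because $\mathcal D$ and $\Gamma$ coincide near every other point of $\Gamma$.

**Bounding the depth of a cluster.**

**Lemma 4.** *In a cluster with $t$ strands, every crossing has graph distance at most $4^d(1+(2d+1)\ln t)$ from a strand end.*

*Proof.* Let $H$ be the subgraph of $X(\mathcal D)$ induced by the at most $t$ edges that have a strand in the cluster. In round $i=1,2,\dots$, simultaneously remove from $H$ all vertices of current degree at most $2d$, and give them *level* $i$. The average degree is always at most $2d$, so at most a fraction $2d/(2d+1)$ survives each round. Hence there are at most $1+(2d+1)\ln t$ levels.

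The level of a crossing is the smaller level of its two edges. Start at a crossing of level $i$, and walk along a strand through it whose edge $g$ has level $i$. Every crossing on this strand has level at most $i$. Those of level exactly $i$ involve edges of level at least $i$, and $g$ has at most $2d$ such neighbors in $H$.

By Lemma 1, fewer than $4^d$ consecutive crossings on the strand have level $i$. Within $4^d$ steps we thus reach a strand end or a crossing of smaller level. Repeating this proves the lemma. ∎

**Bounding the size of a cluster.** A ball of radius $\rho$ in a plane graph may have exponentially many nodes. Property $(*)$ and Euler's formula give a much better bound on the total.

**Lemma 5.** *If a cluster $\Gamma$ has $t$ strands and every crossing is within distance $\rho\ge1$ of a strand end, then $\Gamma$ has at most $400\,t\rho^2$ crossings.*

*Proof.* Let $Z$ be the set of the $2t$ strand ends. We divide the sphere into at most $4t$ open disks that avoid $Z$ and are each entered by strands only $O(\rho)$ times.

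Draw the dual graph of $\Gamma$. Every crossing lies in a dual face of length four, and every $z\in Z$ lies in a face bounded by a loop. Join $z$ to the vertex of this loop by an edge inside that face which otherwise avoids $\Gamma$. We obtain a connected plane multigraph $Q$ with faces of length three or four. Every edge of $Q$ meets $\Gamma$ in exactly one point.

The faces belonging to adjacent nodes of $\Gamma$ share an edge, and two vertices on one face have distance at most two. So every vertex of $Q$ is within distance $h=2\rho+1$ of $Z$. Take a spanning forest of depth at most $h$ with one tree rooted at each vertex of $Z$. Call the other edges *links*. The *size* of a face is the number of times its boundary walk traverses a link. Initially all sizes are at most four.

Suppose there are at least two faces and one has size at most two. Its boundary contains a cycle, and hence a link that also borders another face. Delete this link. The graph stays connected, and the merged face has size at most $2+4-2=4$.

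Repeat this as long as possible, and let $f$ faces and $\lambda$ links remain. Euler's formula gives $\lambda=f+2t-2$. Either $f=1$ or $2\lambda\ge3f$, so $f\le4t$.

Next, repeatedly delete vertices of degree one that are not in $Z$. This removes only forest edges and changes neither the number nor the sizes of the faces. A boundary walk can now turn back along the same edge only at a root. Between consecutive links, it therefore first moves towards a root and then away from it, using at most $2h$ edges. Every boundary walk contains a link, so it has length at most $4(2h+1)\le28\rho$.

Each face is an open disk avoiding $Z$, and the strands meet it in a collection of arcs. Each step of its boundary walk accounts for at most one end of such an arc, so there are at most $14\rho$ arcs. Two of them cross at most once, as otherwise they would bound a lens inside the face, contrary to $(*)$. Every crossing lies inside a face, which gives at most
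$$4t\cdot\tfrac12(14\rho)^2\le400\,t\rho^2$$
crossings. ∎

**Choosing the cuts.**

*Proof of Theorem 3.* Let $\mathcal D$ have $N$ crossings. The crossings and segments form a planar multigraph of maximum degree four. Apply (K1) to it with $r=2^{ad}$, where $a$ is a large absolute constant, and cut all segments incident with the separator.

This produces at most $m+4cN/\sqrt r$ strands. Each cluster has at most $r$ crossings, and hence at most $2r$ strands. By Lemma 4, we can apply Lemma 5 to every cluster with
$$\rho=4^d\bigl(1+(2d+1)\ln(2r)\bigr)\le7a\,d^2\,4^d.$$
Summing over the clusters gives
$$N\le400\rho^2\left(m+\frac{4cN}{\sqrt r}\right).$$
For sufficiently large $a$, we have $\sqrt r=2^{ad/2}\ge3200c\rho^2$ for all $d\ge1$. The last term then contributes at most $N/2$, so $N\le800\rho^2m\in O(16^dd^4m)$. ∎

The factor $2^{\Theta(d)}$ is necessary. The drawings of [8], and also those of Section 4.2, have $O(\ell)$ edges and need $2^{\Omega(\ell)}$ crossings in every refinement. Any number of disjoint copies has an $O(\ell)$-degenerate crossing graph.

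## 4 Proving Crossing Ratios

The parameters of each concept are fixed. Our lower bound graphs can be padded with isolated vertices, so the resulting bounds hold for all large $n$.

### 4.1 $(k,l)$-Grid-Free and Other Sparse Concepts: $\varrho_{(k,l)\text{-gf}}$

A drawing is *$(k,l)$-grid-free* if its crossing graph has no $K_{k,l}$ subgraph, where $k\ge l\ge1$ and $k\ge2$. More generally, call a concept *sparse* if, for some $t\ge 2$, none of its drawings has a $K_{t,t}$ in its crossing graph. By (K2), these crossing graphs are $d$-degenerate for some $d\in O(t\log t)$.

The lower bound is a short application of the framework of [3]. For grid-free drawings, a linear lower bound already appears in [1].

**Theorem 6.** *Let $\mathfrak B$ be a sparse concept that admits every drawing with at most one crossing per edge. For every $\ell\ge1$, there is a graph $G_\ell$ with $\Theta(\ell)$ vertices that has a $\mathfrak B$-drawing and satisfies $\mathrm{cr}_{\mathfrak B}(G_\ell)\ge\ell$ and $\mathrm{cr}(G_\ell)\in O(1)$.*

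*Proof.* Color a 4-cycle of $K_{3,3}$ blue, yellow, blue, red, and put $w=4d+1$. Replace the red and the yellow edge by $(w,2)$-bundles. Replace one blue edge by a path of length $\ell$, and the remaining six edges by $(\ell,2)$-bundles.

Crossing the red and yellow bundles shows $\mathrm{cr}(G_\ell)\le w^2$. Crossing the blue path with the blue bundle gives a drawing with at most one crossing per edge.

Consider any $\mathfrak B$-drawing. Some red path and some yellow path do not cross, as otherwise the $4w$ red and yellow edges would form at least $w^2>4wd$ crossing pairs. Take these two paths, the long blue path, and a uniformly random path from each of the other six bundles. They form a subdivision of $K_{3,3}$, so by the Hanani–Tutte theorem two of them without a common end cross.

The long blue path shares an end with both the red and the yellow path. Thus the crossing involves a random path. A fixed crossing of the drawing can play this role with probability at most $1/\ell$, so there are at least $\ell$ crossings. ∎

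A proper $(d+1)$-coloring of the crossing graph splits a drawing into $d+1$ crossing-free parts, so $m\le3(d+1)n$. If $\mathfrak B$ is sparse and pair-closed, Theorem 3 therefore gives
$$\mathrm{cr}_{\mathfrak B}(G)\le2^{O(t\log t)}\,n$$
for every $n$-vertex graph with a $\mathfrak B$-drawing. Together with Theorem 6, we obtain:

**Corollary 7.** *Every sparse pair-closed concept that admits all drawings with at most one crossing per edge has crossing ratio $\Theta(n)$. In particular, $\varrho_{(k,l)\text{-gf}}(n)\in\Theta(n)$.*

The corollary also covers drawings with $d$-degenerate crossing graphs, $d\ge1$, which were considered by Eppstein and Gupta [5].

### 4.2 $k$-Fan-Crossing-Free: $\varrho_{k\text{-fcf}}$

For $k\ge2$, a drawing is *$k$-fan-crossing-free* ($k$-fcf) if no edge crosses $k$ distinct edges with a common endpoint. In [2, 3], simplicity is part of the definition. We drop it, as in [11]. The resulting concept is pair-closed but not sparse.

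We first show that bundles of constant width confine a drawing to a disk.

**Lemma 8.** *Take a wheel with at least four rim vertices and replace each edge by a $(32k^2,2)$-bundle. Add paths of length one or two, with new inner vertices, each joining two non-consecutive rim vertices. In every $k$-fcf drawing of the resulting graph, there is a closed disk $\Delta$ whose boundary visits the rim vertices in their cyclic order and whose interior contains the added paths except for their ends.*

*Proof.* Fix a bundle $B$ with poles $p,q$. Any edge crosses at most $2(k-1)$ edges of $B$, so any path of length at most two crosses at most $4(k-1)$ paths of $B$. We can thus greedily choose $8k$ pairwise non-crossing paths of $B$. Within the curve of each, choose a simple arc from $p$ to $q$. These arcs divide the sphere into $8k$ cyclically ordered sectors.

The boundary of a sector is contained in four edges, so it is crossed by at most $8(k-1)$ paths of any other bundle. Hence two adjacent wheel vertices outside $\{p,q\}$ lie in the same sector. The wheel is 3-connected, so all its vertices other than $p,q$ lie in one sector $S$.

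Every added path, and every path of another bundle, has an end in $S$. It crosses at most $4(k-1)$ of our arcs, so it can reach only the $4(k-1)$ nearest arcs on either side of $S$. Therefore one of the $8k$ arcs is crossed by no edge outside $B$.

Choose such an arc for every bundle. Together they form a crossing-free drawing of the wheel that no added path crosses. Its faces are the triangles at the hub and one disk $\Delta$ bounded by the rim. Only $\Delta$ is incident with two non-consecutive rim vertices. ∎

Inside $\Delta$, we force each of a sequence of edges to travel around its predecessor. This doubling mechanism is due to Kratochvíl and Matoušek [8]. They prescribe quadratically many non-crossing pairs. Our task is to enforce the required pairs through the fan condition alone, using linearly many edges.

**Theorem 9.** *For all $k\ge2$ and $\ell\ge1$, there is a graph $G_\ell$ with $O(k^3\ell)$ vertices that has a $k$-fcf drawing and satisfies*
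$$\mathrm{cr}_{k\text{-fcf}}(G_\ell)\ge2^{\ell-1}\qquad\text{and}\qquad\mathrm{cr}(G_\ell)\in O(k^2\ell).$$

*Proof.* **The graph.** Arrange the *main vertices* on a cycle in the order
$$a_0,z_0,x_0,u_0,y_0,\ \ \dots,\ \ a_\ell,z_\ell,x_\ell,u_\ell,y_\ell,\ \ a_{\ell+1},z_{\ell+1},\ \ y'_\ell,M_\ell,\ \ \dots,\ \ y'_0,M_0,$$
where each $M_i$ is a sequence of $k-1$ vertices. Add the following *main edges*.

* For $0\le i\le\ell$, add the *cap* $c_i=a_ix_i$, the *barrier* $b_i=y_iy'_i$, and the *fan* $F_i$ of the $k-1$ edges from $u_i$ to $M_i$.
* For $1\le i\le\ell$, add a new vertex $v_i$ and the path $P_i$ formed by $e_i=u_iv_i$ and $s_i=v_iz_{i-1}$.

Call the vertices $x_i,y_i,y'_i$ *gates*. No two gates are consecutive, and each is incident with exactly one main edge. Let $x$ be a gate, and let $p,q$ be its neighbors in the cyclic order. Insert $k-1$ vertices between $x$ and $q$ and join them to $p$. Likewise, insert $k-1$ vertices between $p$ and $x$ and join them to $q$. These new edges are the *guards* of $x$.

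Finally, use the resulting cycle as the rim of a wheel, and replace the wheel edges by bundles as in Lemma 8. This is $G_\ell$. It has $O(k^3\ell)$ vertices.

**A drawing with few crossings.** Place the rim vertices generically on a circle, and draw the bundles outside it without crossings. Draw all other edges straight. Put $v_i$ on the segment $u_iz_{i-1}$, so close to $z_{i-1}$ that $s_i$ is uncrossed. By the cyclic order, the crossings are exactly the following.

* The guards of a gate cross its main edge, and its two families of guards cross each other.
* The edge $e_i$ crosses $c_{i-1}$, $b_{i-1}$, and the edges of $F_{i-1}$. For $i\ge2$, it also crosses $e_{i-1}$.

Hence $\mathrm{cr}(G_\ell)\in O(k^2\ell)$.

**A $k$-fcf drawing.** For $i=2,\dots,\ell$ in this order, remove the crossing of $e_i$ with $e_{i-1}$ as follows. Let $e_i$ run closely along the current curve of $e_{i-1}$, pass around $v_{i-1}$, and return along the other side. This detour crosses only $s_{i-1}$ and edges other than $e_i$ that already cross $e_{i-1}$.

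By induction, the edges $e_i$ end up pairwise disjoint, and $e_i$ crosses only edges $c_j$, $b_j$, $s_j$ and edges of $F_j$ with $j<i$. We check the fan condition.

* Among the edges crossed by $e_i$, only edges of the same fan $F_j$ share an endpoint, and $|F_j|=k-1$.
* An edge $s_j$ or an edge of $F_j$ crosses only edges $e_i$, which have distinct endpoints.
* A cap $c_j$ or barrier $b_j$ crosses edges $e_i$ with $i>j$, and $k-1$ guards at each neighbor of its gates. These neighbors are distinct, and none is a vertex $u_i$ with $i>j$.
* A guard crosses $k-1$ other guards and one main edge that shares no endpoint with them.

So the drawing is $k$-fcf.

**The lower bound.** Consider any $k$-fcf drawing of $G_\ell$, and let $\Delta$ be the disk from Lemma 8. We repeatedly use that two curves in $\Delta$ meet if their ends alternate on the boundary. Let $U_i$ be the set of main edges at $u_i$. Thus $U_0=F_0$, and $U_i=F_i\cup\{e_i\}$ for $i\ge1$.

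*Claim 1. For $i<j$, the edge $s_j$ is disjoint from all edges of $U_i$.*

Let $p$ be a neighbor of a gate $x$ in the order of the main vertices. The main edge at $x$ must cross the $k-1$ guards of $x$ that start at $p$. It therefore crosses no main edge at $p$. For the three kinds of gates, this gives the following, whenever the named edges exist.

1. The cap $c_i$ crosses neither $s_{i+1}$ nor an edge of $U_i$.
2. The barrier $b_i$ crosses neither $c_{i+1}$ nor an edge of $U_i$.
3. The barrier $b_i$ does not cross the edge $f_{i+1}$ from $u_{i+1}$ to the last vertex of $M_{i+1}$.

Let $A_i$ be the component of $\Delta\setminus c_i$ containing $z_i$. Let $B_i$ be the component of $\Delta\setminus b_i$ containing $a_{i+1}$. By 1 and 2, we have $s_{i+1}\subset A_i$ and $A_{i+1}\subset B_i$, and the edges of $U_i$ avoid $A_i\cup B_i$.

The edge $f_{i+1}$ separates the ends of $b_i$ from those of $b_{i+1}$. By 2 and 3, it crosses neither barrier. Thus the two barriers are disjoint, and $B_{i+1}\subset B_i$. For $j>i$, it follows that $s_j\subset A_{j-1}\subset A_i\cup B_i$, which proves the claim.

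*Claim 2. For $i<j$, the edge $e_j$ crosses every edge of $F_i$. Consequently, $e_1,\dots,e_\ell$ are pairwise disjoint.*

The first statement for a pair $1\le i<j$ implies that $e_j$ avoids $e_i$, because $F_i\cup\{e_i\}$ consists of $k$ edges at $u_i$. We prove the first statement by induction on $j$.

The ends of each edge of $F_{j-1}$ alternate with those of $P_j$. By Claim 1, the edge avoids $s_j$, so it crosses $e_j$. In particular, $e_j$ avoids $e_{j-1}$ if $j\ge2$.

Now let $f\in F_i$ with $i<j-1$. By induction, we can follow $e_{j-1}$ from $u_{j-1}$ to a crossing with $f$, and then follow $f$ to $M_i$. The ends of this curve alternate with those of $P_j$. The curve avoids $s_j$ by Claim 1, and its part on $e_{j-1}$ avoids $e_j$. So $e_j$ crosses $f$, proving the claim.

Fix an edge $\sigma\in F_0$. The curves in the next claim may meet themselves and may run along the boundary of $\Delta$. We count their visits to $\sigma$ with multiplicity.

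*Claim 3. For $1\le i\le\ell$, every curve $\gamma$ in $\Delta$ from $z_{i-1}$ to $u_i$ that avoids $e_1,\dots,e_{i-1}$ visits $\sigma$ at least $2^{i-1}$ times.*

For $i=1$, the ends of $\gamma$ and $\sigma$ alternate. For $i\ge2$, the vertices $z_{i-2},z_{i-1},u_{i-1},u_i$ appear in this order, so $\gamma$ meets $P_{i-1}$. As it avoids $e_{i-1}$, it contains a point $p\in s_{i-1}$. Split $\gamma$ at $p$ into two parts.

Extend each part to a curve from $z_{i-2}$ to $u_{i-1}$. At $p$, attach the arc of $s_{i-1}$ from $z_{i-2}$ to $p$. At the other end, which is $z_{i-1}$ or $u_i$, continue to $u_{i-1}$ along the boundary arc between $z_{i-1}$ and $u_i$ that contains $u_{i-1}$.

The added pieces avoid $\sigma$ and $e_1,\dots,e_{i-2}$. For the arc of $s_{i-1}$, this is Claim 1. For the boundary arc, it holds because that arc contains no endpoint of these edges. By induction, each of the two parts of $\gamma$ therefore visits $\sigma$ at least $2^{i-2}$ times. Since $p\notin\sigma$, the claim follows.

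By Claims 1 and 2, we may apply Claim 3 to $P_\ell$. As $s_\ell$ avoids $\sigma$, the edges $e_\ell$ and $\sigma$ cross at least $2^{\ell-1}$ times. ∎

Conversely, a $k$-fcf graph has $m\in O(n)$ edges by (K3). A reduced refinement of its drawing is again $k$-fcf and has at most $m2^m$ crossings by Lemma 1. With Theorem 9, this gives:

**Corollary 10.** *For every fixed $k\ge2$, we have $\varrho_{k\text{-fcf}}(n)\in2^{\Theta(n)}$.*

No two adjacent edges cross in our $k$-fcf drawing, so the exponential lower bound also holds if such crossings are forbidden. Moreover, the first drawing in the proof is simple and $(k+1)$-fcf. Increasing $k$ by one can thus reduce the required number of crossings from exponential to linear.

## 5 Conclusion

For pair-closed concepts with sparse crossing graphs, linearly many crossings always suffice, even when individual edges cross many others. Without sparsity, a single forbidden pattern on three edges can force exponentially many. By Lemma 1, no pair-closed concept with linearly many edges can force more than $2^{O(n)}$.

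The main case left open is $k$-quasi-planarity, which forbids $k$ pairwise crossing edges. The recent linear edge bound [12, 13] and Lemma 1 show that its non-simple crossing ratio is at most $2^{O(n)}$. We do not know whether it is superpolynomial. Our construction does not carry over, because bundles can be crossed freely in quasi-planar drawings and we have no substitute for Lemma 8.
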